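# $q$-Gaussian processes: second quantization from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bożejko, Kümmerer and Speicher showed that, for $-1<q<1$, every contraction between real Hilbert spaces induces a unital, trace preserving, completely positive map between the associated $q$-Gaussian von Neumann algebras. We give a short and elementary proof. A single identity between scalar products yields the existence of the map, its complete positivity and, for isometries, its multiplicativity. The construction uses no Wick formula, no moment formula, no conditional expectation and no passage to weak closures. We also deduce the existence and the explicit form of the classical versions of $q$-Gaussian Markov processes.

## Introduction

Frisch and Bourret [FB] proposed to study processes $X_t=a_t+a_t^*$ built from the relations
$$a_sa_t^*-qa_t^*a_s=c(s,t)\mathbf 1,\qquad a_t\Omega=0,$$
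where $c$ is a covariance function. Their work left two questions:

(I) Can these relations be realized on a Hilbert space?

(II) Is there a classical process with the same time-ordered moments?

Bożejko and Speicher [BSp1] settled (I) by constructing the $q$-Fock space. Bożejko, Kümmerer and Speicher [BKS] answered (II) for all Markovian covariances. Their answer rests on the central theorem of their paper, the existence of the functor $\Gamma_q$ of second quantization [BKS, Theorem 2.11]. The case $q=0$ is Voiculescu's [VDN]. We reprove this theorem for all $q\in(-1,1)$ and all contractions between real Hilbert spaces of arbitrary dimension.

The proof in [BKS], and the later account by Wasilewski [Was], write a contraction as the product of an embedding, an orthogonal map and a projection, and quantize each factor. The last two factors are treated with the normal ordering formula for Wick products. The first is treated by inverting an isomorphism of von Neumann algebras. The properties of the vacuum are taken from [BSp2]. A standard variant replaces the Wick formula by Umegaki's theorem on conditional expectations [Ume]. It still needs the trace property, and the extension of a trace preserving isomorphism from polynomials to their weak closure.

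Our proof treats the whole contraction, and all elements of the von Neumann algebra, at once. The operator $\Gamma_q(T)(X)$ has to commute with the fields acting from the right, and this determines its matrix elements. For polynomials $R,S$ in the right fields they satisfy
$$\langle R\Omega,\ \Gamma_q(T)(X^*Y)\,S\Omega\rangle=\langle RuX\Omega,\ SuY\Omega\rangle ,$$
where $u$ is an explicit isometry of Fock spaces. The verification is two lines long. Complete positivity is visible on the right-hand side, and boundedness follows from positivity. The few facts about right fields which we need are proved below, so the only imported result is the solution of (I), without which the theorem cannot be stated.

The tools are old. The isometry behind $u$ is one column of the Halmos dilation used in [BKS]. Right fields and Proposition 2.2 are well known, see [BSp2] and the summary in [Ric], and our proof of that proposition is the textbook commutation argument for a trace vector. Obtaining a completely positive map from a positive pairing with a commutant is a familiar Radon–Nikodym principle. Versions of it occur in Arveson's work [Arv], in the Accardi–Cecchini expectation [AC], in Connes' correspondences and in the theory of couplings [Moh, DS]. Our contribution is the observation that this principle applies directly to $u$. One never has to represent the von Neumann algebra on the larger Fock space, and so the intermediate constructions of the earlier proofs disappear.

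Sect. 1 contains two lemmas on the $q$-Fock space, and Sect. 2 the proof of the theorem. Sects. 3 and 4 are not needed for that proof. They follow the lines of [BKS] and complete the way to the answer of (II).

## 1. Preliminaries on left and right fields

We fix $q\in(-1,1)$. The letters $\mathcal H,\mathcal K,\mathcal L$ stand for real Hilbert spaces, and $f,g,f_j,g_j$ for their vectors. Complex scalar products are linear in the second variable.

**1.1. Definitions.** 1) Let $\mathcal F^{\rm fin}(\mathcal H)$ be the algebraic tensor algebra over the complexification of $\mathcal H$, with unit $\Omega$. We call its elements *finite tensors*. The *$q$-Fock space* $\mathcal F_q(\mathcal H)$ is its completion for
$$\langle f_1\otimes\dots\otimes f_n,\ g_1\otimes\dots\otimes g_m\rangle=\delta_{nm}\sum_{\pi\in S_n}q^{i(\pi)}\prod_{j=1}^n\langle f_j,g_{\pi(j)}\rangle ,\tag{1}$$
where $i(\pi)$ counts the inversions of $\pi$.

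2) The *left fields* are $\omega(f)=a(f)+a^*(f)$, where $a^*(f)\xi=f\otimes\xi$, $a(f)\Omega=0$ and
$$a(f)\,f_1\otimes\dots\otimes f_n=\sum_{j=1}^nq^{j-1}\langle f,f_j\rangle\, f_1\otimes\dots\otimes f_{j-1}\otimes f_{j+1}\otimes\dots\otimes f_n .\tag{2}$$

3) For a bounded operator $T:\mathcal H\to\mathcal K$ we define $\mathcal F_q(T)$ on finite tensors by
$$\mathcal F_q(T)\Omega=\Omega,\qquad \mathcal F_q(T)\,f_1\otimes\dots\otimes f_n=Tf_1\otimes\dots\otimes Tf_n .$$

These definitions make sense by the theorem of [BSp1]: the form (1) is positive definite, and $a(f)$, $a^*(f)$ are mutually adjoint operators of norm at most $\|f\|/\sqrt{1-|q|}$ with $a(f)a^*(g)-qa^*(g)a(f)=\langle f,g\rangle\mathbf 1$.

**1.2. Notations.** Let $J$ be the conjugate linear map with
$$J\Omega=\Omega,\qquad J(f_1\otimes\dots\otimes f_n)=f_n\otimes\dots\otimes f_1 .$$
Conjugating a permutation by the order reversal does not change its number of inversions. Hence $J$ extends to an antiunitary involution, and $\langle J\xi,\eta\rangle=\langle J\eta,\xi\rangle$. We put $b(f)=Ja(f)J$, so that $b^*(f)\xi=\xi\otimes f$. The *right fields* are
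$$\omega'(f)=b(f)+b^*(f)=J\omega(f)J .$$
A *left* (*right*) *polynomial* is an element of the unital complex algebra generated by the left (right) fields.

**1.3. Lemma.** *1) The vectors $W\Omega$, with $W$ a left polynomial, are exactly the finite tensors. The same holds for right polynomials.*

*2) Left fields commute with right fields.*

*3) We have $JW\Omega=W^*\Omega$ for every left and every right polynomial $W$.*

*Proof.* 1) The vector $\omega(f_1)\cdots\omega(f_n)\Omega$ equals $f_1\otimes\dots\otimes f_n$ plus tensors of lower degree. Use induction on $n$, and apply $J$ for the right version.

2) The operators $a^*(f)$ and $b^*(g)$ commute, and hence so do their adjoints. By (2),
$$[a(f),b^*(g)]=\langle f,g\rangle\,q^N,\tag{3}$$
where $q^N$ multiplies tensors of degree $n$ by $q^n$. Taking adjoints gives $[a^*(f),b(g)]=-\langle f,g\rangle q^N$. The four commutators add up to zero.

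3) Let $W=\omega(f_1)\cdots\omega(f_n)$. Repeated use of $\omega'(f)\Omega=\omega(f)\Omega$ and of 2) gives
$$JW\Omega=\omega'(f_1)\cdots\omega'(f_n)\Omega=\omega(f_n)\cdots\omega(f_1)\Omega=W^*\Omega .$$
Both sides are conjugate linear in $W$. The right version is symmetric. ∎

By (1) and (2), an isometry $U:\mathcal H\to\mathcal L$ gives an isometry $\mathcal F_q(U)$ with
$$\omega(Uf)\mathcal F_q(U)=\mathcal F_q(U)\omega(f),\qquad J\mathcal F_q(U)=\mathcal F_q(U)J .\tag{4}$$
In particular, for a closed subspace $\mathcal K\subset\mathcal L$ we regard $\mathcal F_q(\mathcal K)$ as a subspace of $\mathcal F_q(\mathcal L)$. The left and right fields of vectors in $\mathcal K$ leave it invariant and restrict to its own fields.

**1.4. Lemma.** *Let $T:\mathcal H\to\mathcal K$ be a contraction. Consider the isometries*
$$U:\mathcal H\to\mathcal K\oplus\mathcal H,\quad Uf=Tf\oplus(\mathbf 1-T^*T)^{1/2}f,\qquad\text{and}\qquad u=\mathcal F_q(U).$$
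*Then $\mathcal F_q(T)$ extends to a contraction, and*
$$\langle\eta,\mathcal F_q(T)\xi\rangle=\langle\eta,u\xi\rangle\qquad(\xi\in\mathcal F_q(\mathcal H),\ \eta\in\mathcal F_q(\mathcal K)).\tag{5}$$

*Proof.* We have $\langle g,Tf\rangle=\langle g,Uf\rangle$ for $g\in\mathcal K$, so (1) gives (5) for finite tensors. Thus $\mathcal F_q(T)$ is $u$ followed by the orthogonal projection onto $\mathcal F_q(\mathcal K)$. ∎

It is clear from 1.1 that $\mathcal F_q(\cdot)$ respects products and adjoints of contractions.

## 2. Second quantization – one identity for $\Gamma_q$

**2.1. Definition.** The *$q$-Gaussian algebra* is the von Neumann algebra generated by the left fields, that is, the bicommutant
$$\Gamma_q(\mathcal H)=\{\omega(f)\mid f\in\mathcal H\}''\subset B(\mathcal F_q(\mathcal H)).$$
Its *vacuum state* is $\mathrm E[X]=\langle\Omega,X\Omega\rangle$.

**2.2. Proposition.** *A bounded operator belongs to $\Gamma_q(\mathcal H)$ if and only if it commutes with all right fields. The vector $\Omega$ is separating for $\Gamma_q(\mathcal H)$, and $\mathrm E$ is a faithful trace.*

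*Proof.* Every $X\in\Gamma_q(\mathcal H)$ commutes with the right fields, by Lemma 1.3. If $X\Omega=0$, then $XR\Omega=RX\Omega=0$ for all right polynomials $R$, so $X=0$.

Conversely, let $A$ commute with all right fields. For each right polynomial $R$,
$$\langle JA\Omega,R\Omega\rangle=\langle JR\Omega,A\Omega\rangle=\langle R^*\Omega,A\Omega\rangle=\langle A^*\Omega,R\Omega\rangle ,$$
so $JA\Omega=A^*\Omega$. Symmetrically, $JB\Omega=B^*\Omega$ if $B$ commutes with all left fields. These two equations imply
$$\langle\Omega,AB\Omega\rangle=\langle JA\Omega,B\Omega\rangle=\langle JB\Omega,A\Omega\rangle=\langle\Omega,BA\Omega\rangle .\tag{6}$$
We may replace $A$ by $V^*AW$ with left polynomials $V,W$, and obtain $\langle V\Omega,ABW\Omega\rangle=\langle V\Omega,BAW\Omega\rangle$. Hence $AB=BA$ for every such $B$, which means $A\in\Gamma_q(\mathcal H)$. The computation (6) applies equally to two elements of $\Gamma_q(\mathcal H)$, so $\mathrm E$ is a trace. ∎

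We come to the main theorem, [BKS, Theorem 2.11].

**2.3. Theorem.** *Let $T:\mathcal H\to\mathcal K$ be a contraction.*

*1) There is exactly one map $\Gamma_q(T):\Gamma_q(\mathcal H)\to\Gamma_q(\mathcal K)$ with*
$$\Gamma_q(T)(X)\,\Omega=\mathcal F_q(T)X\Omega\qquad(X\in\Gamma_q(\mathcal H)).$$
*It is linear, unital, completely positive, of norm one, and it preserves $\mathrm E$. Moreover, $\Gamma_q(\mathbf 1)=\mathrm{id}$ and $\Gamma_q(T_1T_2)=\Gamma_q(T_1)\Gamma_q(T_2)$.*

*2) For an isometry $T$ it is an injective $*$-homomorphism. For the orthogonal projection $T$ onto a closed subspace $\mathcal K\subset\mathcal H$ it is a conditional expectation onto $\Gamma_q(\mathcal K)$, embedded in $\Gamma_q(\mathcal H)$ by $\Gamma_q(T^*)$.*

*Proof.* Take $U$ and $u$ from Lemma 1.4. Let $\mathcal R$ be the unital $*$-algebra on $\mathcal F_q(\mathcal K\oplus\mathcal H)$ generated by the $\omega'(g)$ with $g\in\mathcal K$. It leaves $\mathcal F_q(\mathcal K)$ invariant, and $\mathcal R\Omega$ is dense in this subspace.

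a) *The identity.* For $X,Y\in\Gamma_q(\mathcal H)$ and $R,S\in\mathcal R$ we claim
$$\boxed{\ \langle R\Omega,\ S\,\mathcal F_q(T)X^*Y\Omega\rangle=\langle RuX\Omega,\ SuY\Omega\rangle .\ }\tag{7}$$
Put $C=u^*R^*Su$. By (4), its adjoint, and Lemma 1.3,
$$C\omega(f)=u^*R^*S\,\omega(Uf)\,u=u^*\omega(Uf)\,R^*Su=\omega(f)C .$$
So $C$ commutes with the bicommutant $\Gamma_q(\mathcal H)$. By (5) with $\eta=S^*R\Omega$, the left side of (7) is
$$\langle\Omega,CX^*Y\Omega\rangle=\langle X\Omega,CY\Omega\rangle ,$$
and this is the right side.

b) *Existence.* Consider on $\mathcal R$ the sesquilinear form
$$\beta_X(R,S)=\langle R\Omega,\ S\,\mathcal F_q(T)X\Omega\rangle .$$
It depends linearly on $X$, and by (7) it is positive if $X\ge0$. For $0\le X\le\mathbf 1$ we thus have $0\le\beta_X(R,R)\le\beta_{\mathbf 1}(R,R)=\|R\Omega\|^2$. The Cauchy–Schwarz inequality gives $|\beta_X(R,S)|\le\|R\Omega\|\,\|S\Omega\|$, that is,
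$$\|S\,\mathcal F_q(T)X\Omega\|\le\|S\Omega\| .$$
Such $X$ span $\Gamma_q(\mathcal H)$. Hence, for every $X\in\Gamma_q(\mathcal H)$, the rule
$$\Gamma_q(T)(X)\,S\Omega:=S\,\mathcal F_q(T)X\Omega\qquad(S\in\mathcal R)\tag{8}$$
gives a well defined bounded operator on $\mathcal F_q(\mathcal K)$. It visibly commutes with the right fields, so it lies in $\Gamma_q(\mathcal K)$ by Proposition 2.2.

The choice $S=\mathbf 1$ gives the required formula. Uniqueness and the functorial rules follow because $\Omega$ is separating. The map is linear, and it is unital and preserves $\mathrm E$ because $\mathcal F_q(T)$ and its adjoint fix $\Omega$.

c) *Complete positivity.* By (7) and (8),
$$\sum_{i,j}\langle R_i\Omega,\ \Gamma_q(T)(X_i^*X_j)\,R_j\Omega\rangle=\Big\|\sum_jR_juX_j\Omega\Big\|^2\ge0 .$$
Every positive matrix over $\Gamma_q(\mathcal H)$ is a sum of matrices $(X_i^*X_j)$. So $\Gamma_q(T)$ is completely positive and, being unital, has norm one.

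d) *Isometries.* Here $Uf=Tf\oplus0$, so $u=\mathcal F_q(T)$. In view of (8), the identity (7) now says
$$\Gamma_q(T)(X^*Y)=\Gamma_q(T)(X)^*\,\Gamma_q(T)(Y).$$
Injectivity follows from $\|\Gamma_q(T)(X)\Omega\|=\|X\Omega\|$.

e) *Projections.* Here $\iota=\Gamma_q(T^*)$ is an embedding by d), and $\Gamma_q(T)\iota=\mathrm{id}$ because $TT^*=\mathbf 1$. For $X\in\Gamma_q(\mathcal H)$ and $Y,Z\in\Gamma_q(\mathcal K)$,
$$\langle Z\Omega,\ \Gamma_q(T)(\iota(Y)X)\Omega\rangle=\langle\iota(Y^*Z)\Omega,\ X\Omega\rangle=\langle Z\Omega,\ Y\,\Gamma_q(T)(X)\Omega\rangle .$$
Thus $\Gamma_q(T)(\iota(Y)X)=Y\,\Gamma_q(T)(X)$. Taking adjoints gives the module property on the other side. ∎

The continuity properties, including the $C^*$-version [BKS, Theorem 2.13], can now be read off.

**2.4. Corollary.** *1) The map $\Gamma_q(T)$ is normal and sends left polynomials to left polynomials. In particular, Theorem 2.3 holds, by restriction, for the unital $C^*$-algebras generated by the left fields.*

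*2) Let $P:\mathcal H\to\mathcal H$ be the orthogonal projection with range $\mathcal K$. Then $\Gamma_q(P)$ is the trace preserving conditional expectation onto $\mathcal B=\mathrm{vN}(\omega(g)\mid g\in\mathcal K)$.*

*Proof.* 1) The matrix elements $\beta_X(R,S)$ are weakly continuous in $X$. So the contraction $\Gamma_q(T)$ is weakly continuous on bounded sets, hence normal. If $W$ is a left polynomial, then $\mathcal F_q(T)W\Omega$ is a finite tensor. It equals $V\Omega$ for a left polynomial $V$, and then $\Gamma_q(T)(W)=V$.

2) By Theorem 2.3, $\Gamma_q(P)$ is a trace preserving conditional expectation onto its range. As in 1), it sends left polynomials to polynomials in the $\omega(g)$, $g\in\mathcal K$. By normality its range lies in $\mathcal B$. It fixes each element of $\mathcal B$, since $\mathcal B\Omega\subset\mathcal F_q(\mathcal K)$. ∎

**2.5. Remark.** Formula (3) also gives quickly the other structural result proved in [BKS, Theorem 2.10]: for $\dim\mathcal H=\infty$ the algebra $\Gamma_q(\mathcal H)$ is a II$_1$-factor. As in [Ric], we compare left and right fields on $\xi=Z\Omega$, where $Z$ is central. We have $\omega(e)\xi=Ze=\omega'(e)\xi$ for $e\in\mathcal H$. For an orthonormal sequence $(e_i)$, the operators $a(e_i)$ and $b(e_i)$ tend strongly to zero, since they are uniformly bounded and do so on finite tensors. The $q$-relations and (3) therefore give
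$$\|\xi\|^2=\lim_i\|\omega(e_i)\xi\|^2=\lim_i\langle\omega(e_i)\xi,\omega'(e_i)\xi\rangle=\langle\xi,q^N\xi\rangle .$$
This forces $\xi\in\mathbb C\Omega$, so $Z$ is a scalar. An infinite dimensional factor with a faithful tracial state is of type II$_1$.

## 3. Non-commutative aspects – the Markov property

**3.1. Definitions.** 1) Let $I\subset\mathbb R$, and let $c(s,t)=\langle f_s,f_t\rangle$ for vectors $f_t\in\mathcal H$ ($t\in I$). The *$q$-Gaussian process with covariance $c$* is $X_t=\omega(f_t)$.

2) Let $\mathrm E_s$ be the trace preserving conditional expectation onto $\mathrm{vN}(X_{s'}\mid s'\le s)$. The process is *Markov* if $\mathrm E_s$ maps $\mathrm{vN}(X_t)$ into $\mathrm{vN}(X_s)$ whenever $s\le t$.

Let $P_s$ be the projection onto the closed span of the $f_{s'}$ with $s'\le s$. Since $f\mapsto\omega(f)$ is linear and norm continuous, Corollary 2.4 gives $\mathrm E_s=\Gamma_q(P_s)$.

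**3.2. Proposition.** *The process is Markov if and only if $P_sf_t\in\mathbb Rf_s$ for all $s\le t$. In this case $\mathrm E_s$ maps polynomials in $X_t$ to polynomials in $X_s$.*

*Proof.* For a Markov process, $P_sf_t=\mathrm E_s(X_t)\Omega$ lies in $\mathcal H\cap\mathcal F_q(\mathbb Rf_s)=\mathbb Rf_s$. Conversely, under $X\mapsto X\Omega$ the polynomials in $X_t$ correspond to $\mathcal F^{\rm fin}(\mathbb Rf_t)$. If $P_sf_t\in\mathbb Rf_s$, then $\mathcal F_q(P_s)$ maps this space into $\mathcal F^{\rm fin}(\mathbb Rf_s)$. This proves the last assertion, and the Markov property follows by normality. ∎

**3.3. Remark.** The equation $P_sf_t=\mu f_s$ means that $c(s',t)=\mu\,c(s',s)$ for all $s'\le s$. At a time $s$ with $c(s,s)>0$ the criterion is therefore
$$c(s',t)\,c(s,s)=c(s',s)\,c(s,t)\qquad(s'\le s\le t).$$
At a time $s$ with $c(s,s)=0$ it is $c(s',t)=0$ for $s'\le s\le t$. The criterion holds for the $q$-Brownian motion, the $q$-Brownian bridge and the $q$-Ornstein–Uhlenbeck process, whose covariances for $s\le t$ are $s$, $s(1-t)$ and $e^{s-t}$.

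## 4. Classical aspects – versions and transition probabilities

**4.1. Definition.** A real-valued process $(\tilde X_t)_{t\in I}$ on a classical probability space is a *classical version* of $(X_t)_{t\in I}$ if
$$\mathrm E[h_1(X_{t_1})\cdots h_n(X_{t_n})]=\mathbb E[h_1(\tilde X_{t_1})\cdots h_n(\tilde X_{t_n})]\tag{9}$$
for all $t_1\le\dots\le t_n$ and all bounded Borel functions $h_1,\dots,h_n$.

The next statement is the answer to (II) given in [BKS, Corollary 4.5]. The passage from the Markov property to a classical version is the usual one in quantum probability [AFL]. We write $\sigma_t$ for the spectrum of $X_t$ and $\mu_t$ for its distribution under $\mathrm E$.

**4.2. Theorem.** *Every $q$-Gaussian Markov process has a classical version. This version is a Markov process whose transition probabilities $k_{s,t}(x,dy)$ are Feller kernels, that is, they map $C(\sigma_t)$ into $C(\sigma_s)$.*

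*Proof.* By Proposition 3.2, for $s\le t$ the contraction $\mathrm E_s$ restricts to a positive unital map from $C^*(\mathbf 1,X_t)\cong C(\sigma_t)$ to $C^*(\mathbf 1,X_s)\cong C(\sigma_s)$. The Riesz representation theorem gives Feller probability kernels with
$$\mathrm E_s(h(X_t))=(k_{s,t}h)(X_s)\qquad(h\in C(\sigma_t)).$$
Clearly $k_{t,t}$ is the identity. The relation $\mathrm E_{s'}\mathrm E_s=\mathrm E_{s'}$ for $s'\le s$ gives the Chapman–Kolmogorov equations, and $\mathrm E\circ\mathrm E_s=\mathrm E$ gives $\mu_sk_{s,t}=\mu_t$. By Kolmogorov's theorem there is a Markov process $(\tilde X_t)$ with these marginals and transition probabilities.

For continuous $h_j$, the module property of $\mathrm E_{t_{n-1}}$ shows that the left side of (9) is unchanged if we delete the last factor and replace $h_{n-1}$ by $h_{n-1}\cdot k_{t_{n-1},t_n}h_n$. The same holds for the right side, so (9) follows by induction on $n$. In each $h_j$ separately, both sides are integrals against finite complex measures. Hence (9) extends to bounded Borel functions, one variable at a time. ∎

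To name the kernels we use classical formulas of Rogers and Szegő; see [Bre] and [Ism, Sect. 13.1]. They play no role in the existence proofs above.

**4.3. Notations.** Put $[n]_q=(1-q^n)/(1-q)$, $[n]_q!=[1]_q\cdots[n]_q$ and $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$. The $q$-Hermite polynomials are given by
$$H_0=1,\qquad H_1=x,\qquad xH_n=H_{n+1}+[n]_qH_{n-1}.$$
Write points of $\Sigma=[-2/\sqrt{1-q},\,2/\sqrt{1-q}]$ as $x=2\cos\theta/\sqrt{1-q}$ and $y=2\cos\psi/\sqrt{1-q}$, with $\theta,\psi\in[0,\pi]$. The probability measure
$$\nu_q(dx)=\frac{\sqrt{1-q}}\pi\,\sin\theta\,\prod_{n\ge1}(1-q^n)\,|1-q^ne^{2i\theta}|^2\,dx$$
on $\Sigma$ satisfies $\int H_nH_m\,d\nu_q=\delta_{nm}[n]_q!$. For $-1<r<1$ one has, with uniform convergence on $\Sigma\times\Sigma$,
$$p_r(x,y):=\sum_{n\ge0}\frac{r^n}{[n]_q!}H_n(x)H_n(y)=\frac{(r^2;q)_\infty}{|(re^{i(\theta+\psi)};q)_\infty\,(re^{i(\theta-\psi)};q)_\infty|^2}.$$

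We now recover [BKS, Theorem 4.6].

**4.4. Theorem.** *Let $(X_t)$ be a $q$-Gaussian Markov process and put $\lambda_t=\sqrt{c(t,t)}$.*

*1) If $\lambda_t>0$, then $\mu_t(dy)=\nu_q(dy/\lambda_t)$, $\sigma_t=\lambda_t\Sigma$ and $\mathrm{vN}(X_t)\cong L^\infty(\sigma_t,\mu_t)$.*

*2) Let $s\le t$, $\lambda_s\lambda_t>0$ and $r=c(s,t)/(\lambda_s\lambda_t)$. Then*
$$k_{s,t}(x,dy)=\begin{cases}p_r(x/\lambda_s,\,y/\lambda_t)\,\nu_q(dy/\lambda_t),&|r|<1,\\[2pt] \delta_{rx\lambda_t/\lambda_s}(dy),&r=\pm1.\end{cases}$$
*If $\lambda_s\lambda_t=0$, then $k_{s,t}(x,\cdot)=\mu_t$.*

*Proof.* 1) For a unit vector $e$, formula (2) gives $\omega(e)e^{\otimes n}=e^{\otimes(n+1)}+[n]_qe^{\otimes(n-1)}$. Hence $H_n(\omega(e))\Omega=e^{\otimes n}$, and
$$\mathrm E[H_n(\omega(e))]=\delta_{n0}=\int H_n\,d\nu_q .$$
So $\omega(e)$ has distribution $\nu_q$. The other assertions follow from the spectral theorem, because $\mathrm E$ is faithful and normal.

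2) Put $e_t=f_t/\lambda_t$. By Proposition 3.2 we have $P_se_t=re_s$, so $\mathcal F_q(P_s)e_t^{\otimes n}=r^ne_s^{\otimes n}$. This says
$$\int H_n(y/\lambda_t)\,k_{s,t}(x,dy)=r^nH_n(x/\lambda_s)\qquad(x\in\sigma_s,\ n\ge0).$$
The asserted kernels satisfy the same equations, by orthogonality if $|r|<1$ and by $H_n(-x)=(-1)^nH_n(x)$ if $r=\pm1$. A finite measure on a compact interval is determined by its moments, so the kernels agree.

If $\lambda_s\lambda_t=0$, then $P_sf_t=0$. Hence $\mathrm E_s(h(X_t))=\mathrm E[h(X_t)]\mathbf 1$ for all polynomials $h$, which is the last assertion. ∎
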